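\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pm}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Eulerian orientations of Cayley graphs]{Diameter and mixing time of Eulerian orientations of Cayley graphs of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare a vertex-transitive graph with its Eulerian orientations. Babai proved that when the degree is bounded, the directed diameter of such an orientation is at most quadratic in the undirected diameter $d$. We show that the exponent two is optimal: there are Cayley graphs of degree $10$ with Eulerian orientations of diameter at least $c\,d^2/\log d$. We also construct Cayley graphs of degree $18$, on $n$ vertices, for which an Eulerian orientation multiplies the total variation mixing time by at least $c\log n/\log\log n$. Both results match the general upper bounds up to a factor $O(\log\log n)$.
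\end{abstract}

\maketitle

\section{Introduction}

We study the effect of orienting the edges of a finite, connected, regular graph $G$ in such a way that
\begin{equation}
\deg^+(v)=\deg^-(v) \quad \text{for every vertex } v. \label{euler}
\end{equation}
The resulting digraph $\vec G$ is called an Eulerian orientation of $G$. We prove that even when $G$ is a Cayley graph of bounded degree, the diameter and the mixing time of $\vec G$ can each exceed those of $G$ by a factor of order $\log n/\log\log n$, where $n$ is the number of vertices. For such graphs neither quantity can grow by more than a factor $O(\log n)$.

Condition (\ref{euler}) is a discrete form of incompressibility. It forces half of the edges across any cut to point outward, so $\vec G$ is strongly connected and has essentially the same edge expansion as $G$. It also keeps the uniform measure stationary for the random walk. Adding an incompressible drift is a standard way to accelerate a reversible process. It can only improve the spectral gap and the asymptotic variance \cite{HHS,SGS}, and it sometimes reduces the mixing time a great deal \cite{DHN}. Our concern is how much harm it can do.

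Write $\diam \vec G$ for the least $D$ such that every vertex can be reached from every other by a directed path of length at most $D$. Babai \cite{Bab} showed that for general regular graphs $\diam\vec G$ is not bounded by any polynomial in $\diam G$ and the degree. For a vertex-transitive graph of degree $\Delta$ and diameter $d$, on the other hand, he proved that every Eulerian orientation satisfies
\begin{equation}
\diam \vec G = O(d\,\Delta \log n). \label{babai}
\end{equation}
If $\Delta$ is bounded, then $\log n=O(d)$, so the gap between the two diameters is at most quadratic. This leaves the problem of determining the true gap. To our knowledge, the literature contains no vertex-transitive family of bounded degree for which $\diam \vec G/d$ is even unbounded. Our main result shows that Babai's exponent is the correct one. Throughout, $c$ and $C$ denote positive absolute constants whose values may change from line to line.

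\begin{theorem}\label{thm:diam}
There are connected Cayley graphs $G$ of degree $10$, with arbitrarily large order $n$ and with diameter $d\asymp \log n$, that have an Eulerian orientation satisfying
\begin{equation}
\diam \vec G\ \geq\ c\,\frac{d^2}{\log d}\ \asymp\ d\,\frac{\log n}{\log\log n}. \label{diamresult}
\end{equation}
\end{theorem}

There is a parallel question for random walks. On $G$ or on $\vec G$, consider the continuous-time walk that jumps at rate one along a uniformly chosen edge or outgoing arc. Let $\tmix$ be the first time at which its law is within $1/4$ of the uniform measure in total variation, for every starting point. The walk on $G$ is the additive reversibilization of the walk on $\vec G$, so the two have the same Dirichlet form. If $\lambda$ is the spectral gap of the walk on $G$, the walk on $\vec G$ is therefore within $\frac12\sqrt n\,e^{-\lambda t}$ of equilibrium at time $t$. Since $\tmix(G)\geq \lambda^{-1}\log 2$, we get
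\begin{equation}
\tmix(\vec G)\leq C\,\tmix(G)\log n. \label{fill}
\end{equation}
This argument goes back to Fill \cite{Fill}. The consequence for Eulerian orientations is noted by Mehta and Schulman \cite[Section 5.4]{MS}. We show that almost all of the logarithm in (\ref{fill}) is needed, again on Cayley graphs of bounded degree.

\begin{theorem}\label{thm:mix}
For every sufficiently large $L$ of the form $2^k-1$, there is a connected Cayley graph $G$ of degree $18$ and order $n$, with $\log n\asymp L\log L$, that has an Eulerian orientation satisfying
\[
\tmix(G)\leq CL^2, \qquad \tmix(\vec G)\geq cL^3 .
\]
In particular, $\tmix(\vec G)\geq c\,\tmix(G)\log n/\log\log n$.
\end{theorem}

It is easier to construct flows than orientations. A \emph{drift} on a graph $H$ is a real function $J$ on ordered pairs of adjacent vertices such that
\[
J(u,v)=-J(v,u), \qquad |J(u,v)|\leq 1, \qquad \sum_{v\sim u}J(u,v)=0.
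\]
If $H$ is the Cayley graph of a group $\Gamma$ with a symmetric generating set $S$ not containing the identity, let $H^{(2)}$ be the Cayley graph of $\Gamma\times\Z_2$ with generating set $S\times\Z_2$. Thus each edge of $H$ is replaced by a copy of $K_{2,2}$.

\begin{proposition}\label{prop:double}
Let $J$ be an integer-valued drift on $H$. Then $H^{(2)}$ has an Eulerian orientation in which, for all adjacent $u,v$ and each $i\in\Z_2$, exactly $1+J(u,v)$ arcs lead from $(u,i)$ to $\{v\}\times\Z_2$.
\end{proposition}

In particular, the projection to $H$ of a directed path never crosses an edge against a drift of full strength. The projection of the random walk is a Markov chain whose jump rates are proportional to $1+J(u,v)$.

The results closest to Theorem \ref{thm:mix} concern reversible perturbations. Ding and Peres \cite{DP} found graphs of bounded degree on which a bounded change of the edge weights alters the mixing time by a factor $\log n/\log\log n$, and Hermon and Peres \cite{HP} obtained the optimal factor $\log n$. These examples are built from trees and are far from transitive. For Cayley graphs, Hermon and Kozma \cite{HK} obtained a factor $\log\log\log n$. Their perturbation is invariant under the group, but their graphs have unbounded degree. In the directed setting, Boczkowski, Peres, and Sousi \cite{BPS} proved general upper bounds for Eulerian digraphs, and showed by a non-transitive example that the mixing time is sensitive to the holding probabilities.

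Both of our examples are groups of lamplighter type, on which we let the lamps choose a wind that acts on the lamplighter. For Theorem \ref{thm:diam}, the wind blows toward a window containing the lit lamps from both sides, at nearly full strength. The fluid that it carries inward must leave again. We spread this fluid over all configurations of $O(\log d)$ unused lamps, after which it is so dilute that it can return through a few narrow gates. The lamplighter can light these lamps quickly, but to go further he must either cross the window or travel between two distant gates. For Theorem \ref{thm:mix}, each newly lit lamp records the position of the lamplighter in three auxiliary coordinates, and a thin jet is placed at the recorded position. The jet throws him back from the edge of the lit region, and he needs a diffusive time to return. The undirected walk mixes on the scale of the cover time, as is usual for lamplighter walks \cite{HJ,PR}, and our estimate for it adapts the usual cover time argument.

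We do not know whether the remaining factor $\log\log n$ can be removed from either theorem. We also point out that our orientations are not invariant under the group. They fall within the scope of (\ref{babai}) and (\ref{fill}), but they give no lower bound for word length with respect to a non-symmetric generating set.

Section \ref{sec:drift} contains two lemmas on drifts and the proof of Proposition \ref{prop:double}. Theorem \ref{thm:diam} is proved in Section \ref{sec:diam}, where the main step is the construction in Lemma \ref{lem:wind}. In Section \ref{sec:upper} we define the groups used for Theorem \ref{thm:mix} and bound their undirected mixing time. In Section \ref{sec:lower} we construct the jets and complete the proof of that theorem.

\section{Incompressible drifts and orientations}\label{sec:drift}

The first lemma allows us to work with real-valued drifts. It is the familiar integrality property of network flows.

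\begin{lemma}\label{lem:round}
For every drift $J$ on a finite graph there is an integer-valued drift that agrees with $J$ on all edges where $J$ is an integer.
\end{lemma}

The second lemma turns a drift of nearly full strength into one of full strength, except at a single gate whose location we may prescribe. We write $H\times\Z_w$ for the Cartesian product of $H$ with a cycle of length $w\geq3$.

\begin{lemma}\label{lem:gate}
Let $J_0$ be a drift on a finite graph $H$. Let $\mathcal E$ be a set of oriented edges on which $J_0\geq 1-1/w$, and suppose that each vertex lies on at most two edges of $\mathcal E$. For each $e\in\mathcal E$ choose $y_e\in\Z_w$. Then there is an integer-valued drift $J$ on $H\times\Z_w$ such that
\[
J\big((u,y),(v,y)\big)=1 \quad\text{for all } e=(u,v)\in\mathcal E \text{ and all } y\neq y_e .
\]
\end{lemma}

{\bf Proof of Lemma \ref{lem:round}:} Since the divergence vanishes, no vertex lies on exactly one edge where $J$ is not an integer. If there are any such edges, they therefore contain a cycle. Add a multiple of the unit flow around this cycle, increasing the multiple from zero until some value on the cycle first becomes an integer. All values remain in $[-1,1]$, the integer values are unchanged, and the number of non-integer values drops. Repeat until there are none. \qed

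\medskip

{\bf Proof of Lemma \ref{lem:gate}:} Begin with the drift that equals $J_0$ on each copy $H\times\{y\}$ and vanishes on the edges in the direction of $\Z_w$. Define $h:\Z_w\to[-w/2,w/2]$ by $h(y)=y-(w-1)/2$ for $0\leq y<w$, so that
\[
h(y)-h(y-1)=1-w\one_{\{y=0\}} .
\]
For $e=(u,v)\in\mathcal E$, put $\delta_e=1-J_0(u,v)\in[0,1/w]$. For every $e\in \mathcal E$ and $y\in\Z_w$, add $\delta_e h(y-y_e)$ times the unit flow around the square
\[
(u,y)\to(v,y)\to(v,y+1)\to(u,y+1)\to(u,y).
\]
The divergence remains zero. The value on $((u,y),(v,y))$ becomes $1-w\delta_e\one_{\{y=y_e\}}$, which lies in $[0,1]$. An edge in the direction of $\Z_w$ receives at most two contributions, each of size at most $1/2$. Hence the result is a drift, and we apply Lemma \ref{lem:round} to it. \qed

\medskip

{\bf Proof of Proposition \ref{prop:double}:} If $J(u,v)=1$, orient all four edges above $uv$ from $\{u\}\times\Z_2$ to $\{v\}\times\Z_2$. If $J(u,v)=0$, orient them as a directed cycle of length four. In every case $(u,i)$ sends $1+J(u,v)$ arcs to $\{v\}\times\Z_2$. Its out-degree is $\sum_{v\sim u}(1+J(u,v))=|S|$, which is half of its degree. \qed

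\section{A Lower Bound on the Directed Diameter}\label{sec:diam}

This section is devoted to Theorem \ref{thm:diam}. Let $L$ be a large integer, and set
\[
N=5L,\qquad \eps=\frac1{4L},\qquad K=\lceil\log_2(32L)\rceil,\qquad m=\Big\lfloor\frac{L}{K+1}\Big\rfloor-1 .
\]
Note that $8\cdot2^{-K}\leq\eps$. Let $\Lambda$ be the standard Cayley graph of the lamplighter group $\Z_2\wr\Z_N$. Its vertices are pairs $(\eta,x)$, where $\eta\subset\Z_N$ is the set of lit lamps and $x\in\Z_N$ is the position of the lamplighter. A \emph{step} joins $(\eta,x)$ to $(\eta,x\pm1)$, and a \emph{switch} joins $(\eta,x)$ to $(\eta\triangle\{x\},x)$.

We define nested intervals $W_0\subset W_1\subset\dots\subset W_{m+1}$, which grow alternately to the right and to the left. Let $W_0=\{0,\dots,L\}$ and $\theta_s=(-1)^{s+1}$. The interval $W_s$ is obtained by attaching $K+1$ sites to $W_{s-1}$, on the right if $\theta_s=1$ and on the left if $\theta_s=-1$. Let $p_s$ be the new site adjacent to $W_{s-1}$. We divide the new sites into
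\[
A_s=\{p_s,\ p_s+\theta_s,\ \dots,\ p_s+(K-1)\theta_s\}
\qquad\text{and}\qquad o_s=p_s+K\theta_s ,
\]
so that $o_s$ is an endpoint of $W_s$. By the choice of $m$ we have $W_{m+1}\subset[-L,2L]$.

\begin{lemma}\label{lem:wind}
There is a drift $J_0$ on $\Lambda$ with the following property. For every $1\leq r\leq m$ and every $\eta\subset W_r$, both edges of the path
\begin{equation}
(\eta,o_r+\theta_r)\to(\eta,o_r)\to(\eta,o_r-\theta_r) \label{wall}
\end{equation}
satisfy $J_0\geq1-2\eps$.
\end{lemma}

{\bf Proof of Lemma \ref{lem:wind}:} Put $z=3L$ and
\[
Z_s=\{z-(K-1)\theta_s,\ \dots,\ z-\theta_s,\ z\}.
\]
These sets lie in $(2L,4L)$, so they are disjoint from $W_{m+1}$ in $\Z_N$. The \emph{rank} of a set $\eta\subset W_{m+1}$ is the least $s$ with $\eta\subset W_s$. To each $\eta\subset W_m$ we attach two flows. Let $s-1$ be the rank of $\eta$, so that $1\leq s\leq m+1$, and let $b=1-\eps$.

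The wind $V_\eta$ is supported on the cycle $\{\eta\}\times\Z_N$. It sends flux $b$ from $(\eta,z)$ to $(\eta,p_s)$ along each of the two arcs.

The return flow $R_\eta$ is defined by a random path $\gamma_\eta$. Choose subsets $\alpha\subset A_s$ and $\zeta\subset Z_s$ independently and uniformly. The path starts at $(\eta,p_s)$ and takes all its steps in the direction $\theta_s$. It makes one switch on each visit to a site of $\alpha\cup\zeta$, including its initial and final visits, and it ends with its second visit to $z$. Thus it passes over $A_s$, $Z_s$, $A_s$, $Z_s$ in this order. It first lights $\alpha$, then lights $\zeta$, then extinguishes $\alpha$, and then extinguishes $\zeta$. It ends at $(\eta,z)$ and visits each site at most twice. Let $R_\eta$ be $2b$ times the expectation of the unit flow along $\gamma_\eta$.

Each sum $V_\eta+R_\eta$ has zero divergence. We set
\[
V=\sum_{\eta\subset W_m}V_\eta,\qquad J_0=V+\sum_{\eta\subset W_m}R_\eta .
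\]
The winds have disjoint supports, so $|V|\in\{0,b\}$ on steps and $V=0$ on switches. We will use the following observation.
\begin{itemize}
\item[$(*)$] Let $1\leq r\leq m+1$ and $\eta\subset W_r\cap W_m$. On the arc that runs from $p_r$ to $z$ in the direction $\theta_r$, the wind $V_\eta$ blows in the direction $-\theta_r$.
\end{itemize}
Indeed, the sink of $V_\eta$ is at one of the sites $p_s$ with $s\leq r+1$, and none of these lies in the interior of that arc.

To estimate the return flows, we cut $\gamma_\eta$ into three pieces. The \emph{initial piece} consists of the steps and switches inside $A_s$ during the first pass. The \emph{final piece} consists of the steps and switches inside $Z_s$ during the second pass. The \emph{middle piece} is everything in between.

We first show that the middle pieces together contribute at most $\eps$ in absolute value to any edge. Throughout the middle piece, either the set of lit lamps in $A_s$ is exactly $\alpha$, or the set of lit lamps in $Z_s$ is exactly $\zeta$. Which alternative is guaranteed depends only on the site and on whether it is being visited for the first or second time. So the event that the middle piece uses a given edge on a given visit determines one of $\alpha$ and $\zeta$, and has probability at most $2^{-K}$. The expected number of times that the middle piece of $\gamma_\eta$ uses a given edge is therefore at most $2\cdot2^{-K}$.

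Moreover, a given vertex $(\eta',x)$ can lie on $\gamma_\eta$ for at most two sets $\eta$. To see this, write $\eta'\cap W_{m+1}=\eta\cup\alpha'$ with $\alpha'\subset A_s$. If $\alpha'$ is empty, then $\eta=\eta'\cap W_{m+1}$. Otherwise $s$ is the rank of $\eta'\cap W_{m+1}$, and $\eta=\eta'\cap W_{s-1}$. The total contribution of the middle pieces to any edge is thus at most
\begin{equation}
2b\cdot2\cdot2\cdot2^{-K}\leq\eps. \label{middle}
\end{equation}

Next we consider the initial and final pieces. If an edge can belong to an initial piece, then its location determines $s$, and $\eta$ is found by deleting $A_s$ from the set of lit lamps. If it can belong to a final piece, then it is located outside $W_{m+1}$, and $\eta$ is the set of lit lamps in $W_{m+1}$. So each edge can belong to at most one of these random pieces. That piece uses the edge at most once, and does so with probability at most $1/2$. Indeed, a switch at $x$ requires $x\in\alpha\cup\zeta$, a step of the initial piece determines whether $p_s\in\alpha$, and a step of the final piece determines whether $z\in\zeta$. Hence these pieces contribute at most $b$ to any edge.

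Wherever $V\neq0$, this contribution is opposite in direction to $V$. An initial piece moves through $A_s$ in the direction $\theta_s$ with all lit lamps in $W_s$, so the claim follows from $(*)$ with $r=s$. A final piece moves through $Z_s$ toward $z$, while every wind blows away from $z$ there. Consequently $V$ and the initial and final pieces together have absolute value at most $b$. By (\ref{middle}) we get $|J_0|\leq b+\eps=1$, so $J_0$ is a drift.

Finally, $V=b$ on both edges of (\ref{wall}), by $(*)$. No initial or final piece visits the site $o_r$. Hence $J_0\geq b-\eps=1-2\eps$ on these edges. \qed

\medskip

{\bf Proof of Theorem \ref{thm:diam}:} Let $H=\Lambda\times\Z_{2L}$, which is a Cayley graph of degree $5$, and let $G=H^{(2)}$. Then $G$ has degree $10$ and order $n=20L^2\,2^{5L}$. One can set all the lamps in a single trip around $\Z_N$ and then walk to any position, so $2L\leq d\leq14L$. Thus $d\asymp L\asymp\log n$.

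Apply Lemma \ref{lem:gate} with $w=2L$, with the drift $J_0$ of Lemma \ref{lem:wind}, and with $\mathcal E$ the set of all edges in (\ref{wall}). The hypotheses hold because $2\eps=1/w$ and each vertex of $\Lambda$ lies on only two steps. We put the gate at $y_e=L$ for the first edge of (\ref{wall}), and at $y_e=0$ for the second. Let $\vec G$ be the orientation that Proposition \ref{prop:double} associates with the resulting drift.

Consider a directed path in $\vec G$ whose projection $(\eta_t,x_t,y_t)$ to $H$ starts at $(\emptyset,0,0)$ and ends at a vertex with $x=3L$. By construction it obeys the following rule.
\begin{itemize}
\item[$(**)$] Let $1\leq r\leq m$, and suppose that $\eta_t\subset W_r$. Then the lamplighter can step from $o_r-\theta_r$ to $o_r$ only if $y_t=0$, and from $o_r$ to $o_r+\theta_r$ only if $y_t=L$.
\end{itemize}
Let $T_s$ be the first time at which $x_t\notin W_s$. We claim that
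\begin{equation}
T_{s+2}\geq T_s+L,\qquad 0\leq s\leq m-2. \label{delay}
\end{equation}
Suppose not. At time $T_s$ the lamplighter is at $p_r$, where $r$ is $s+1$ or $s+2$ according to the side on which he leaves $W_s$. Since $W_s$ has more than $L$ sites, he does not have time to cross it before $T_{s+2}$. Hence he stays in $W_s\cup A_r\cup\{o_r\}\subset W_r$ before time $T_{s+2}$, and he leaves $W_{s+2}$ by stepping from $o_r$ to $o_r+\theta_r$. Lamps are lit only at visited sites, so $\eta_t\subset W_r$ for all $t\leq T_{s+2}$, and $(**)$ applies. His first arrival at $o_r$ comes after $T_s$ and requires $y_t=0$. His step to $o_r+\theta_r$ requires $y_t=L$. These two values are at distance $L$ in $\Z_{2L}$, a contradiction. This proves (\ref{delay}).

It follows that $\diam\vec G\geq\lfloor m/2\rfloor L\geq cL^2/\log L$, which is (\ref{diamresult}). \qed

\section{An Upper Bound on the Undirected Mixing Time}\label{sec:upper}

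We now define the groups for Theorem \ref{thm:mix}. The notation of Section \ref{sec:diam} is no longer in force. Let $k$ be large, let $q=2^k$ and $L=q-1$, and let $g$ generate the multiplicative group of the field $\F_q$. Put $F=\F_q^3$ and
\[
a(y)=(g^{y_1},g^{y_2},g^{y_3})\in F,\qquad y\in\Z_L^3 .
\]
The map $a$ is injective and never zero. Let $\Gamma$ be the set of triples $(\eta,x,y)$ with $\eta:\Z_L\to F$, $x\in\Z_L$, and $y\in\Z_L^3$. It is a group under the law
\[
(\eta,x,y)(\eta',x',y')=\big(\eta+a(y)\,\eta'(\,\cdot-x),\ x+x',\ y+y'\big),
\]
where multiplication in $F$ is coordinatewise. We use the eight generators $(0,\pm1,0)$ and $(0,0,\pm e_i)$, together with the involution $(\eta_*,0,0)$, where $\eta_*$ equals $(1,1,1)$ at $0$ and vanishes elsewhere. Right multiplication by this involution adds $a(y)$ to $\eta(x)$, and we again call it a switch. Let $H$ be the resulting Cayley graph of degree $9$. It has $q^{3L}L^4$ vertices.

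In this section $(\eta_t,X_t,Y_t)$ is the walk on $H$ that starts at the identity and applies each generator at rate one. The processes $X$ and $Y$ are independent simple random walks, and the switches occur at the times of an independent Poisson process of rate one. The goal of the section is the following estimate, which also shows that $H$ is connected.

\begin{lemma}\label{lem:upper}
There is a constant $C_0$ such that, for all large $k$, the law of $(\eta_t,X_t,Y_t)$ at time $t=C_0L^2$ is within $1/5$ of the uniform measure on $\Gamma$ in total variation.
\end{lemma}

We need to know that every site is visited for long enough, and that a moderate amount of time at a site randomizes its lamp. For $x\in\Z_L$ and a character $\chi:F\to\{\pm1\}$, define
\[
\ell_x(t)=\int_0^t\one_{\{X_s=x\}}\,ds,\qquad
N_{x,\chi}(t)=\int_0^t\one_{\{X_s=x,\ \chi(a(Y_s))=-1\}}\,ds .
\]

\begin{lemma}\label{lem:localtime}
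For every $t>0$,
\[
\Pm\Big(\min_x\ell_x(t)<2k^5\Big)\leq\frac{9L^2}{2t}+\frac{32k^{10}}{L}.
\]
\end{lemma}

\begin{lemma}\label{lem:character}
For every $x$ and every nontrivial character $\chi$, on the event $\{\ell_x(t)\geq2k^5\}$ we have
\[
\E\big[e^{-2N_{x,\chi}(t)}\,\big|\,X\big]\leq e^{-ck^2}.
\]
\end{lemma}

{\bf Proof of Lemma \ref{lem:localtime}:} Lift $X$ to a walk on $\Z$ that starts at $0$. The exit time from $(-3L,3L)$ has mean $9L^2/2$, so it exceeds $t$ with probability at most $9L^2/(2t)$.

For $j\in\Z$, let $\xi_j$ be the time spent at $j$ between the first visit to $j$ and the first subsequent visit to $\{j-L,j+L\}$. The walk leaves $j$ at rate two, and each excursion reaches distance $L$ with probability $1/L$. So $\xi_j$ is exponential with rate $2/L$, and $\Pm(\xi_j<2k^5)\leq4k^5/L$. For $0\leq x<L$, the variable $\xi_x$ is determined by the path up to the first visit to $x+L$. It is therefore independent of $\xi_{x+L}$.

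If the walk reaches $3L$ by time $t$, then $\ell_x(t)\geq\max(\xi_x,\xi_{x+L})$ for all $0\leq x<L$. The probability that one of these $L$ maxima is less than $2k^5$ is at most $L(4k^5/L)^2$. The same bound applies to an exit at $-3L$. \qed

\medskip

{\bf Proof of Lemma \ref{lem:character}:} Write $\chi(v)=\chi_1(v_1)\chi_2(v_2)\chi_3(v_3)$. We may assume that $\chi_1$ is nontrivial. Since $g$ generates $\F_q$ over $\F_2$, the elements $1,g,\dots,g^{k-1}$ form a basis. For any integer $j$, so do their multiples by the nonzero element $g^j(1+g)$. Hence $\chi_1(g^{j+i}+g^{j+i+1})=-1$ for some $0\leq i<k$. In other words, $\chi_1$ takes both signs on $\{g^j,\dots,g^{j+k}\}$.

For $u\in[k^2,2k^2]$, the local central limit theorem shows that the first coordinate of $Y_u-Y_0$ takes each value in $\{0,\dots,k\}$ with probability at least $c/k$. Conditioning on the other two coordinates, we find that from every starting point,
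\begin{equation}
\Pm\big(\chi(a(Y_u))=-1\big)\geq c/k,\qquad k^2\leq u\leq2k^2. \label{sign}
\end{equation}

Now condition on $X$. Let $m_i$ and $U_i$ be the contributions of the time interval $[ik^2,(i+1)k^2)$ to $\ell_x(t)$ and to $N_{x,\chi}(t)$, respectively. Then $0\leq U_i\leq m_i\leq k^2$. Let $\mathcal G_i$ be the $\sigma$-field generated by $X$ and by $Y$ up to time $ik^2$. For $i\geq1$, (\ref{sign}) gives $\E[U_i\mid\mathcal G_{i-1}]\geq cm_i/k$. Since $e^{-u}\leq1-u/2$ on $[0,1]$, it follows that
\[
\E\big[e^{-U_i/k^2}\,\big|\,\mathcal G_{i-1}\big]\leq e^{-cm_i/k^3}.
\]
The variable $U_{i-2}$ is $\mathcal G_{i-1}$-measurable, so we may multiply these bounds over all $i\geq1$ of a given parity. If $\ell_x(t)\geq2k^5$, then $\sum_{i\geq1}m_i\geq k^5$, and one parity carries at least half of this sum. Since $2N_{x,\chi}(t)\geq k^{-2}\sum_iU_i$, the lemma follows. \qed

\medskip

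{\bf Proof of Lemma \ref{lem:upper}:} Given the paths $X$ and $Y$, the lamps $\eta_t(x)$ are independent. The number of switches that change the sign of $\chi(\eta(x))$ before time $t$ is Poisson with mean $N_{x,\chi}(t)$. Therefore
\[
\E\big[\chi(\eta_t(x))\,\big|\,X,Y\big]=e^{-2N_{x,\chi}(t)} .
\]
By Fourier inversion, the total variation distance from a probability measure on $F$ to the uniform measure is at most the sum of the absolute values of its nontrivial Fourier coefficients. We sum this bound over the $L$ lamps on the event $\{\min_x\ell_x(t)\geq2k^5\}$, and use the trivial bound on its complement. By Lemmas \ref{lem:localtime} and \ref{lem:character}, the distance from the law of $(\eta_t,X_t,Y_t)$ to the uniform measure is at most
\[
\beta(t)+\frac{9L^2}{2t}+\frac{32k^{10}}{L}+Lq^3e^{-ck^2},
\]
where $\beta(t)$ is the corresponding distance for the simple random walk $(X_t,Y_t)$ on $\Z_L^4$. That walk mixes in time $O(L^2)$. So the first two terms add up to at most $1/10$ when $t=C_0L^2$ and $C_0$ is large. The last two terms tend to zero as $k\to\infty$, because $L=2^k-1$ and $Lq^3\leq2^{4k}$. \qed

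\section{A Lower Bound on the Directed Mixing Time}\label{sec:lower}

We keep the graph $H$ of Section \ref{sec:upper}, and identify $\Z_L$ with the integers in $(-L/2,L/2)$. Let $\rho=\kappa\sqrt L$, where $\kappa\in(0,1)$ is an absolute constant chosen below. For $y_0\in\Z_L^3$, let $B(y_0)$ be the set of points within $\ell^\infty$ distance $\rho$ of $y_0$ in the torus $\Z_L^3$.

For $\eta\neq0$, let $j(\eta)$ be the site of largest absolute value at which $\eta$ is nonzero, taking the positive one in case of a tie. Suppose that $j=j(\eta)\neq0$ and that $\eta(j)=a(y_0)$ for some $y_0$, which is then unique. For each $y\in B(y_0)$ we put a unit flow around the cycle $\{\eta\}\times\Z_L\times\{y\}$, in the direction $-\operatorname{sgn}j$. For all other $\eta$ we put no flow. These cycles are disjoint, so the sum $J$ of the flows is an integer-valued drift on $H$.

In this section $(\eta_t,X_t,Y_t)$ is the Markov chain with jump rates $1+J(u,v)$ along the edges of $H$, started at the identity. Its total jump rate is $9$ in every state. Let $\tau_i$ be the first time at which $|X_t|=i$, and let $\mathcal F_t$ be the natural filtration. The next lemma says that each new value of $|X|$ has a fixed chance of costing a time of order $L^2$.

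\begin{lemma}\label{lem:launch}
There are absolute constants $\kappa,\delta>0$ such that, for all large $L$ and all integers $i$ with $L/8\leq i<L/4$,
\[
\Pm\big(\tau_{i+1}-\tau_i\geq\delta L^2\,\big|\,\mathcal F_{\tau_i}\big)\geq\frac1{81}.
\]
\end{lemma}

{\bf Proof of Lemma \ref{lem:launch}:} Suppose that $X_{\tau_i}=i$, the case $X_{\tau_i}=-i$ being analogous. Let $y_0=Y_{\tau_i}$ and $B=B(y_0)$. At time $\tau_i$ the lamps vanish at all sites $x$ with $|x|\geq i$. With probability $1/9$ the next jump is a switch. After that switch we have $j(\eta)=i$ and $\eta(i)=a(y_0)$, so the lamplighter is at the center of a jet directed to the left. With probability $2/9$ the following jump takes him to $i-1$. We condition on these two events and restart the clock, so that $X_0=i-1$ and $Y_0=y_0$. It suffices to prove that
\begin{equation}
\Pm\big(0<X_t<i\ \text{ for all } t\leq\delta L^2\big)\geq\frac12. \label{stay}
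\end{equation}

As long as $|X|<i$, switches change neither $j(\eta)$ nor $\eta(i)$, and the jet stays where it is. So in proving (\ref{stay}) we may replace $(X,Y)$ by the following process on $\Z\times\Z_L^3$. The component $Y$ is a simple random walk with rate one per edge. When $Y\notin B$, the component $X$ jumps by each of $\pm1$ at rate one. When $Y\in B$, it jumps by $-1$ at rate two and never jumps by $+1$. Put
\[
O_t=\int_0^t\one_{\{Y_s\in B\}}\,ds,\qquad M_t=X_t-X_0+2O_t .
\]
Then $M$ is a martingale with $\E M_t^2=2t$.

For $t\leq L^2$ the transition probabilities of $Y$ are at most $Ct^{-3/2}$. Since $|B|\leq(3\rho)^3$, there is an absolute constant $C_1$ such that
\begin{equation}
\E\,O_{L^2}\leq\rho^2+C\rho^3\int_{\rho^2}^\infty t^{-3/2}\,dt\leq C_1\rho^2=C_1\kappa^2L. \label{occupation}
\end{equation}
This is the reason for using three auxiliary coordinates. Choose $\kappa\in(0,1)$ so that $32C_1\kappa^2\leq1/10$, and set
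\[
t_1=\frac{\rho^2}{60}=\frac{\kappa^2L}{60},\qquad \delta=\frac{\kappa^4}{72000}.
\]
Consider the events
\begin{gather*}
E_1=\{Y_t\in B\text{ for all }t\leq t_1\},\qquad
E_2=\Big\{\sup_{t\leq\delta L^2}|M_t|\leq t_1\Big\},\\
E_3=\{O_{L^2}\leq L/32\}.
\end{gather*}
Each coordinate of $Y$, lifted to $\Z$, is a martingale with variance $2t$. The maximal inequality gives $\Pm(E_1^c)\leq6t_1/\rho^2=1/10$, and likewise $\Pm(E_2^c)\leq2\delta L^2/t_1^2=1/10$. By (\ref{occupation}) we have $\Pm(E_3^c)\leq1/10$. So the three events occur together with probability at least $7/10$.

Suppose that they all occur. During $[0,t_1]$ the process $X$ can only decrease, so $X_t\leq i-1$. For $t_1\leq t\leq\delta L^2$ we have $O_t\geq t_1$, and hence
\[
X_t=i-1-2O_t+M_t\leq i-1-t_1 .
\]
In the other direction, for every $t\leq\delta L^2$,
\[
X_t\geq\frac L8-1-\frac L{16}-\frac L{60}>0
\]
when $L$ is large. This proves (\ref{stay}). \qed

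\medskip

{\bf Proof of Theorem \ref{thm:mix}:} Let $G=H^{(2)}$, and let $\vec G$ be the Eulerian orientation that Proposition \ref{prop:double} associates with $J$. The graph $G$ has degree $18$ and order $n=2q^{3L}L^4$. Thus $\log n\asymp L\log L$ and $L\asymp\log n/\log\log n$. We run the walks on $G$ and $\vec G$ at total rate $9$, which changes both mixing times by the same constant factor.

The walk on $G$ projects to the walk of Section \ref{sec:upper}. After the first jump, its coordinate in $\Z_2$ is uniform and independent of the projection. By Lemma \ref{lem:upper}, its distance from equilibrium at time $C_0L^2$ is at most $1/5+e^{-9C_0L^2}<1/4$. By transitivity this holds from every starting point, so $\tmix(G)\leq CL^2$.

The walk on $\vec G$ projects to the chain of this section. By Lemma \ref{lem:launch}, the number of integers $i\in[L/8,L/4)$ for which $\tau_{i+1}-\tau_i\geq\delta L^2$ stochastically dominates a binomial random variable with $\lfloor L/8\rfloor$ trials and success probability $1/81$. This number exceeds $L/1000$ with probability tending to one. Therefore
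\[
\Pm\big(|X_t|<L/4\ \text{ for all }t\leq\delta L^3/1000\big)\longrightarrow1
\]
as $L\to\infty$. Under the uniform measure, the probability that $|x|<L/4$ tends to $1/2$. So for large $L$, the walk on $\vec G$ started at the identity stays at distance greater than $1/4$ from equilibrium until time $\delta L^3/1000$. Hence $\tmix(\vec G)\geq cL^3$. \qed

\end{document}
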